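\documentclass[12pt, oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{hyperref}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Outdiag}{\operatorname{Outdiag}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\labelenumii}{\textup{(\alph{enumii})}}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Recognition by element orders: the last step]{A short proof of the last step in the recognition of finite simple groups by element orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grechkoseeva, Staroletov and Vasil'ev have recently finished the description of finite groups having the same element orders as a simple group. Their concluding theorem concerns symplectic and orthogonal groups in odd characteristic whose prime graph has independence number between $6$ and $13$. We give a short proof of this theorem. It treats all classical types of a hypothetical composition factor at once and rests on an elementary gap principle for the orders of tori.
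\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite. The \emph{spectrum} $\omega(G)$ of a group $G$ consists of the orders of its elements, and two groups are \emph{isospectral} if their spectra are equal. We write $h(G)$ for the number of isomorphism types of groups isospectral to $G$. The \emph{recognition problem} asks for $h(G)$ and, when it is finite, for the groups themselves. Simple groups are named as in \cite{Atlas}.

The study of this problem for simple groups goes back to Shi's work of the 1980s. It was later guided by Mazurov's conjecture that a group isospectral to a nonabelian simple group $L$ lies, as a rule, between $L$ and $\Aut L$; see the survey \cite{Survey}. The complete answer was obtained in 2026.

\begin{theorem}[{\cite[Theorem 1]{GSV}}]\label{t:solution}
Let $L$ be a nonabelian simple group.
\begin{enumerate}
\item We have $h(L)=\infty$ for the following $L$: $A_6$, $A_{10}$, $J_2$, ${}^3D_4(2)$, $L_3(3)$, $U_3(5)$, $U_5(2)$; $U_3(q)$ with $q$ a Mersenne prime and $q^2-q+1$ prime; $S_4(q)$ with $q\notin\{3^3,3^5,3^7,\dots\}$; $S_8(q)$ with $q$ not a power of $7$; and $O_9(q)$.
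\item The groups $S_6(2)$ and $O_8^+(2)$ are isospectral, as are $O_7(3)$ and $O_8^+(3)$, and $h(L)=2$ for these four groups.
\item For all other $L$, the groups isospectral to $L$ are almost simple with socle $L$, and they are known.
\end{enumerate}
\end{theorem}

The \emph{prime graph} $GK(G)$ has as vertices the set $\pi(G)$ of prime divisors of $|G|$, with distinct $r,s$ adjacent when $rs\in\omega(G)$. Let $t(G)$ be the largest size of a coclique in $GK(G)$. The contribution of \cite{GSV} to Theorem~\ref{t:solution} is the next result, and this is the result we reprove.

\begin{theorem}[{\cite[Theorem 2]{GSV}}]\label{t:main}
Let $L$ be a simple symplectic or orthogonal group in odd characteristic with $6\leq t(L)\leq13$. If $\omega(G)=\omega(L)$, then $G$ is almost simple and its socle is isomorphic to $L$.
\end{theorem}

Theorem~\ref{t:solution} follows from Theorem~\ref{t:main} and work preceding \cite{GSV}, which we take as it stands. Nonclassical groups and classical groups in characteristic $2$ are covered by \cite[Theorem 2.1]{Survey}. Classical groups with $t(L)\geq14$ are treated in \cite{Vas15,GV15,Sta17}. The remaining linear and unitary groups, and the classical groups with $t(L)\leq5$, are the subject of a series of papers listed in \cite[Section 1]{GSV}. Finally, the almost simple groups isospectral to their socles are known \cite[Section 3]{Survey}.

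In Theorem~\ref{t:main}, the difficulty is to show that the nonabelian composition factor $S$ of $G$ cannot be of Lie type in a characteristic different from that of $L$. The proof in \cite{GSV} starts from the bounds $t(L)\leq t(S)\leq t(L)+1$ and from restrictions on the solvable radical of $G$, supplied by recent papers of Staroletov and of the three authors. It then goes through the possible pairs $(L,S)$, according to the type of $S$ and the value of $t(S)-t(L)$.

We use none of these preparatory results, and we do not need the nilpotency of the radical. Let $L$ and $S$ be defined over fields of orders $q$ and $u$. For a suitable prime $c$ and $c'=c\pm1$, consider
$$q^c-1,\qquad q^c+1,\qquad q^{c'}+1.$$
In Section~\ref{s:general} we show that the primitive part of each of these numbers divides a single number $u^B\pm1$, which is an element order of $L$ up to a small factor. In Section~\ref{s:gap} this produces rational numbers that are too close, for the size of their denominators, to be distinct. In Section~\ref{s:end} we see that their equality is impossible when $q$ and $u$ are coprime.

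\begin{rem}
Comparing primitive divisors for $L$ with tori of $S$ is the common method of \cite{Vas15,Sta17,GSV}. The congruence in Lemma~\ref{l:out} is also taken from that line of work; compare \cite[Lemma 1.4]{Vas15} and \cite[Lemma 3.2]{GSV}. Lemma~\ref{l:radical} is a standard argument, and gap principles are familiar from Diophantine approximation. What we add is the use of a triple of primes in Lemma~\ref{l:torus}, and the exact equality of Lemma~\ref{l:gap}, which replaces the case-by-case estimates.
\end{rem}

\section{Preliminaries}\label{s:pre}

\subsection{Number-theoretical notation}

We write $(a,b)$ and $[a,b]$ for the greatest common divisor and the least common multiple, and $(a)_r$ for the $r$-part of $a$. For an odd prime $r$ not dividing $a$, let $e(r,a)$ be the order of $a$ modulo $r$. Put $\eta(i)=i$ for odd $i$ and $\eta(i)=i/2$ for even $i$. In formulas, the signs $\pm$ stand for $\pm1$.

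Throughout, $q$ is a power of an odd prime $p$. For $i\geq3$, let $R_i$ be the set of odd primes $r$ with $e(r,q)=i$; it is nonempty by Zsigmondy's theorem. We call $\eta(i)$ the \emph{weight} of the primes in $R_i$. These primes divide
$$P_i=q^{\eta(i)}+(-1)^i,$$
and $k_i$ denotes the largest divisor of $P_i$ composed of them. A prime of weight $a$ is congruent to $1$ modulo $2a$, and it can divide $q^l\pm1$ only if $a$ divides $l$. Note also that
\begin{equation}\label{e:gcd}
(q^c\pm1,\,q^{c'}+1)=2\quad\text{if $c$ is odd and $c'$ is even.}
\end{equation}
Let $\Phi_i$ be the $i$th cyclotomic polynomial. We need the following instances of the usual formula for $k_i$; see \cite[Section 1]{Vas15}.

\begin{lemma}\label{l:ki}
We have $k_i=P_i/2$ for $i=8,16$, \ $k_i=\Phi_i(q)$ for $i=12,24,28$, and $k_{20}=\Phi_{20}(q)/(5,q^2+1)$. If $c$ is an odd prime and $P_i=q^c-\varepsilon$, then
$$k_i=\frac{q^c-\varepsilon}{(q-\varepsilon)(c,q-\varepsilon)}.$$
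\end{lemma}

\subsection{Element orders and prime graphs of simple groups}

From now on, $L$ is one of $S_{2n}(q)$, $O_{2n+1}(q)$, $O_{2n}^\pm(q)$ with $n\geq7$. The next lemma is contained in the description of $\omega(L)$ in \cite{But10}; the relevant statements are also collected in \cite[Section 2]{GV15}.

\begin{lemma}\label{l:spec}
\begin{enumerate}
\item Every element order of $L$ divides a number
$$p^l\,[2,q^{n_1}\pm1,\dots,q^{n_z}\pm1],\quad\text{where } l,z\geq0 \text{ and } l+n_1+\dots+n_z\leq n.$$
\item If $\eta(i)<n$, then $k_i\in\omega(L)$. The same holds for $\eta(i)=n$, unless $L=O_{2n}^\delta(q)$ and $P_i\neq q^n-\delta$.
\item Two distinct primes whose weights have sum less than $n$ are adjacent in $GK(L)$. If $d\geq3$ is odd, then a prime of even weight $n-d$ is adjacent to all primes of $R_d$ or to all primes of $R_{2d}$.
\item Let $L=O_{2n}^\pm(q)$ and $\eta(i)=n-1$, and let $x\in\omega(L)$ be divisible by a prime from $R_i$. Then $p$ does not divide $x$. If $L=O_{16}^+(q)$, then $x$ divides $P_i$.
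\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:large}
\begin{enumerate}
\item Element orders of $L$ are at most $2q^n$.
\item Let $a=\eta(i)>n/2$, and let $x\in\omega(L)$ be divisible by a prime from $R_i$. Then $x$ divides $\mu P_i$ for some positive integer $\mu\leq q^{n-a}$. Every prime divisor of $x$ of weight greater than $n-a$ divides $P_i$.
\item Any two nonadjacent vertices of $GK(L)$ of weight at least $3$ lie in a coclique of size $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number in Lemma~\ref{l:spec}(i) divides $2p^l\prod_j\bigl((q^{n_j}\pm1)/2\bigr)$, which gives (i). In (ii), one of the binomials, say the first, must be $P_i$. Then we can take $\mu=p^l\prod_{j>1}\bigl((q^{n_j}\pm1)/2\bigr)$, and $n_j\leq n-a$ for $j>1$.

There are three indices $i$ with $\eta(i)\in\{n-1,n-2\}$, and by \eqref{e:gcd} no odd prime divides two of the corresponding numbers $P_i$. By (ii), a prime of weight at least $3$ that is equal or adjacent to a member of $R_i$ divides $P_i$. So each of the two given primes rules out at most one of the three sets $R_i$, and (iii) follows.
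\end{proof}

\begin{lemma}[{\cite[Tables 2--4]{VV11}}]\label{l:t}
\begin{enumerate}
\item The groups in Theorem~\textup{\ref{t:main}} are among the groups $L$ with $7\leq n\leq18$.
\item We have $t(L)\geq\max\{6,(3n-2)/4\}$. If $t(L)=6$, then $n=7$ or $L=O_{16}^+(q)$, and $GK(L)$ has a coclique of six primes of weight at least $3$.
\item If $S=L_m^\pm(u)$ and $t(S)\geq5$, then $m\geq2t(S)-1$.
\item If $S$ is an exceptional group of Lie type other than $E_7(u)$ and $E_8(u)$, then $t(S)\leq5$. Equality can hold only for the types $E_6$, ${}^2E_6$, $F_4$, ${}^2F_4$ and ${}^2G_2$.
\end{enumerate}
\end{lemma}

Here $L_m^+(u)=L_m(u)$ and $L_m^-(u)=U_m(u)$. Call an odd prime $s\in\pi(S)$ \emph{cyclic} or \emph{noncyclic} in $S$ according to whether the Sylow $s$-subgroups of $S$ are cyclic or not. For a simple classical group $S$ over a field of order $u$, put
$$f=\begin{cases}u-\tau&\text{if } S=L_m^\tau(u),\\ (2,u-1)&\text{otherwise.}\end{cases}$$
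The following lemma is the only place where the various types of classical groups $S$ have to be examined.

\begin{lemma}\label{l:S}
Let $S$ be a simple classical group over a field of order $u$, with $t(S)\geq5$.
\begin{enumerate}
\item The noncyclic primes are pairwise adjacent in $GK(S)$.
\item To every cyclic prime $s$ one can assign a number $T(s)$ of the form $u^B\pm1$ such that
\begin{enumerate}
\item $s$ does not divide $f$, and $f\cdot(|S|)_s$ divides $T(s)$;
\item $T(s)$ divides $f^2x$ for some $x\in\omega(S)$;
\item $T(s)=T(s')$ whenever cyclic primes $s,s'$ are adjacent in $GK(S)$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be the dimension of $S$ if $S$ is linear or unitary, and its rank otherwise; then $m\geq5$. Let $s\in\pi(S)$ be odd and coprime to $u$. If $S=L_m^\tau(u)$, put $B=e(s,\tau u)$ and $T=u^B-\tau^B$. Otherwise put $B=\eta(e(s,u))$ and $T=u^B+(-1)^{e(s,u)}$.

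If $2B>m$, then $(|S|)_s=(T)_s$ by the order formula. The same is true if $S=O_{2m}^-(u)$ and $2B=m$; call this the special case. In both situations $s$ is cyclic, since it divides the order of only one cyclic factor of a torus. In all other cases two blocks carrying an element of order $s$ fit into the natural module (three, if $B=1$), and $s$ is noncyclic. The characteristic, if odd, is noncyclic too. Primes with $2B\leq m$ are adjacent to each other and to the characteristic \cite[Lemmas 2.4(ii) and 2.6]{Vas15}. This proves (i).

Put $T(s)=T$ if $2B>m$, and $T(s)=u^m-1$ in the special case. Then (a) is clear. By \cite{But08,But10}, the group $S$ has an element of order $T(s)/d$ for some $d$ dividing $(u-\tau)(m,u-\tau)$ if $S=L_m^\tau(u)$, and dividing $(2,u-1)^2$ otherwise. In the special case this order is $[u^{m/2}-1,u^{m/2}+1]$. So (b) holds. Finally, a prime $s$ with $2B>m$ is adjacent to a cyclic prime $s'$ only if $e(s,u)=e(s',u)$; see \cite[Lemma 2.4(iii)]{Vas15} and \cite[Proposition 2.5]{VV11}. This gives (c).
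\end{proof}

\subsection{The structure of groups isospectral to $L$}

\begin{lemma}\label{l:red}
Suppose that $\omega(G)=\omega(L)$ and $G$ is not almost simple with socle isomorphic to $L$. Let $K$ be the solvable radical of $G$ and $\overline G=G/K$.
\begin{enumerate}
\item There is a nonabelian simple group $S$ with $S\leq\overline G\leq\Aut S$. A coclique of $GK(G)$ of size at least $3$ contains at most one divisor of $|K|\cdot|\overline G/S|$. In particular, $t(S)\geq t(L)-1$.
\item The group $S$ is of Lie type in characteristic $v\neq p$, and its type is not $E_7$ or $E_8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Vasil'ev's structure theorem \cite{Vas05}, in the form of \cite[Proposition 1]{Vas15}. The group $S$ is neither alternating nor sporadic \cite{VGM09}, and its type is not $E_7$ or $E_8$ \cite{Sta21}. If $S$ is of Lie type in characteristic $p$, then $S\simeq L$ by \cite[Theorem 2]{GV15}, and then $K=1$ by \cite[Theorem 1.1]{Gr15}, contrary to the hypothesis.
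\end{proof}

\section{Proof of Theorem \ref{t:main}: locating the primitive divisors}\label{s:general}

Let $7\leq n\leq18$, and assume that $G$ is as in Lemma~\ref{l:red}. We keep the notation of that lemma and let $S$ be defined over a field of order $u$. Note that $t(S)\geq5$. Adjacency refers to $GK(G)=GK(L)$ unless stated otherwise. Lemmas~\ref{l:large}(iii) and \ref{l:red}(i) show that
\begin{equation}\label{e:one}
\begin{gathered}
\text{of two nonadjacent primes of weight at least $3$,}\\
\text{at most one divides $|K|\cdot|\overline G/S|$.}
\end{gathered}
\end{equation}

Define $c,c',d,d'$ by Table~\ref{tab:c}.

\begin{table}[ht]
\caption{The weights used in the proof}\label{tab:c}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|cc|cc|}
\hline
Row&Conditions on $L$&$c$&$c'$&$d$&$d'$\\
\hline
1&$n=7$, or $L=O_{16}^+(q)$&7&6&3&4\\
2&$n=8,9$ and $L\neq O_{16}^+(q)$&7&8&3&4\\
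3&$n=10$&7&8&5&4\\
4&$n=11,12$&11&10&5&6\\
5&$n=13,14$&11&12&5&6\\
6&$15\leq n\leq18$&13&14&7&8\\
\hline
\end{tabular}
\end{table}

Let $I$ consist of those $i\in\{c,2c,2c'\}$ for which $k_i\in\omega(L)$. By Lemma~\ref{l:spec}(ii), all three indices lie in $I$ unless $L=O_{2c}^\delta(q)$, where $c=7$ or $11$. In that case $I$ consists of $2c'$ and the index $i$ with $P_i=q^c-\delta$. Fix also three primes
$$y_1\in R_d,\qquad y_2\in R_{2d},\qquad y_3\in R_{2d'}.$$

\begin{lemma}\label{l:triple}
The primes $y_1,y_2,y_3$ span a connected subgraph of $GK(L)$, but $y_1y_2y_3\notin\omega(L)$. None of them is adjacent to a prime of $R_i$ with $i\in I$.
\end{lemma}

\begin{proof}
In every row, either $d+d'<n$ or $2d<d+d'=n$, so Lemma~\ref{l:spec}(iii) gives connectedness. If $q^l\pm1$ is divisible by both $y_1$ and $y_2$, then $l\geq2d$. If it is divisible by $y_3$ and one of $y_1,y_2$, then $l\geq dd'\geq2d+d'$. Since $2d+d'>n$, Lemma~\ref{l:spec}(i) shows that $y_1y_2y_3\notin\omega(L)$. Finally, $d$ and $d'$ exceed $n-\min\{c,c'\}$, and no $y_j$ divides $q^c\pm1$ or $q^{c'}+1$. So the last claim follows from Lemma~\ref{l:large}(ii).
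\end{proof}

\begin{lemma}\label{l:radical}
Let $r,s\in\pi(G)$ be nonadjacent primes of weight at least $3$. If $r$ divides $|K|$, then $s$ is a cyclic prime of $S$.
\end{lemma}

\begin{proof}
By \eqref{e:one}, the Sylow $s$-subgroups of $G$ and $S$ are isomorphic. By the Frattini argument, some Sylow $s$-subgroup of $G$ normalizes a Sylow $r$-subgroup of $K$. It acts fixed-point-freely and has odd order, so it is cyclic.
\end{proof}

\begin{lemma}\label{l:out}
The number $|\overline G/S|$ is coprime to $y_1y_2y_3$ and to $k_i$ for all $i\in I$. In row $1$ of Table~\textup{\ref{tab:c}}, it has no prime divisors of weight at least $3$.
\end{lemma}

\begin{proof}
Suppose that one of the primes in question, say $r\in R_i$, divides $|\overline G/S|$. Note that $r\geq7$. We first show that $s\equiv1\pmod r$ for every $s\in\pi(G)$ of weight at least $3$ that is nonadjacent to $r$. By \eqref{e:one}, we have $s\in\pi(S)$.

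If $s$ is cyclic in $S$, then by the Frattini argument an element of order $r$ of $\overline G$ acts on a subgroup of order $s$. The action is nontrivial, so $r$ divides $s-1$.

Let $s$ be noncyclic. Then $r$ does not divide $|\Outdiag S|$. Indeed, otherwise $S=L_m^\tau(u)$ and $r$ divides $u-\tau$, so $r$ is noncyclic and Lemma~\ref{l:S}(i) makes it adjacent to $s$. Hence, after conjugation in $\Aut S$, the group $\overline G$ contains a field automorphism of order $r$ \cite[Theorem 2.5.12]{GLS}. It centralizes a subgroup $S_0$ of the same type as $S$ over the field of order $u_0=u^{1/r}$. Thus $s$ divides $|S|$ but not $|S_0|$. It follows that $s\neq v$ and $e(s,u_0)\neq e(s,u_0^r)$. So $r$ divides $e(s,u_0)$, and hence $s-1$.

Now choose an index $j$ as follows.
\begin{itemize}
\item In row 1, take $j=12$, unless $i=12$, when we take $j=8$.
\item In rows 2--4, take $j=16$, unless $i\in\{8,16\}$. The latter occurs only in rows 2 and 3, and then we take $j\in\{7,14\}$ with $k_j=\Phi_j(q)$.
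\item In rows 5 and 6, take $j=24$, unless $i=24$, when we take $j=16$.
\end{itemize}
In each case $R_j\subseteq\pi(L)$, and $r$ is nonadjacent to all primes of $R_j$ by Lemma~\ref{l:large}(ii). Therefore $r$ divides $k_j-1$. By Lemma~\ref{l:ki}, the number $k_j-1$ divides $q^4(q^4-1)$ for $j=8,12,24$, divides $q^8-1$ for $j=16$, and divides $q(q^6-1)$ for the chosen $j\in\{7,14\}$. So $i$ divides $4$, $8$ or $6$, respectively, contrary to the choice of $j$.
\end{proof}

\begin{lemma}\label{l:classical}
The group $S$ is classical, and $f\leq2q-1$.
\end{lemma}

\begin{proof}
Suppose that $S$ is exceptional. By Lemma~\ref{l:t}, we have $t(S)=5$ and $t(L)=6$, so we are in row 1. Take a coclique of six primes of weight at least $3$. One of them lies outside $\pi(S)$, so it divides $|K|$ by Lemma~\ref{l:out}. By Lemma~\ref{l:radical}, the other five are cyclic in $S$. But a cyclic prime $s\geq7$ divides one of at most four numbers, namely (see \cite[(10-2)]{GL})
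\begin{itemize}
\item $\Phi_5(\pm u)$, $\Phi_8(u)$, $\Phi_9(\pm u)$, $\Phi_{12}(u)$ for $E_6(u)$ and ${}^2E_6(u)$, with the upper and lower signs respectively;
\item $\Phi_8(u)$, $\Phi_{12}(u)$ for $F_4(u)$;
\item $\Phi_6(u)$ and the orders of the two tori dividing $\Phi_{12}(u)$ for ${}^2F_4(u)$;
\item $u\pm1$, $u\pm\sqrt{3u}+1$ for ${}^2G_2(u)$.
\end{itemize}
Two such primes dividing the same number divide the order of a common torus and so are adjacent. This is a contradiction.

To bound $f$, we may assume that $S=L_m^\tau(u)$. By Lemma~\ref{l:t},
$$m\geq2t(L)-3\geq\max\{9,\,3n/2-4\},$$
so $m\geq n+1$. The group $S$ has an element of order $(u^{m-1}-\tau^{m-1})/(m,u-\tau)$. Hence, by Lemma~\ref{l:large}(i),
$$u^{m-1}\leq2mq^n+1\leq(2m+1)q^{m-1}<(3q/2)^{m-1},$$
where the last step uses $m\geq9$. Thus $f\leq u+1<3q/2+1<2q$.
\end{proof}

\begin{lemma}\label{l:torus}
For every $i\in I$, there are a power $Y_i$ of $u$, a sign $\sigma_i$ and a number $x_i\in\omega(L)$ such that, with $T_i=Y_i-\sigma_i$,
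$$fk_i\mid T_i,\qquad T_i\mid f^2x_i,\qquad k_i\mid x_i.$$
\end{lemma}

\begin{proof}
Let $r\in R_i$, and suppose that either $r$ divides $|K|$ or $r$ is a noncyclic prime of $S$. Then no $y_j$ divides $|K|$: this follows from \eqref{e:one} in the first case and from Lemma~\ref{l:radical} in the second. By Lemma~\ref{l:out}, no $y_j$ divides $|\overline G/S|$ either. So $y_1,y_2,y_3$ span a connected subgraph of $GK(S)$. If all three were cyclic in $S$, then by Lemma~\ref{l:S}(ii) they would have the same $T(y_j)$, and their product would lie in $\omega(S)$, contrary to Lemma~\ref{l:triple}. Hence some $y_j$ is noncyclic. Since $y_j$ is not adjacent to $r$, this contradicts Lemma~\ref{l:radical} in the first case and Lemma~\ref{l:S}(i) in the second.

Thus $k_i$ is coprime to $|K|\cdot|\overline G/S|$, so $k_i\in\omega(S)$, and all primes of $R_i$ are cyclic in $S$. They are pairwise adjacent in $GK(S)$, so $T(r)$ is the same for all $r\in R_i$. Take this number as $T_i$ and apply Lemma~\ref{l:S}(ii).
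\end{proof}

\section{Proof of Theorem \ref{t:main}: a gap principle}\label{s:gap}

We now relabel the indices $c,2c,2c'$ as $+,-,0$, so that $P_\varepsilon=q^c-\varepsilon$ and $P_0=q^{c'}+1$. Put $b=\max\{c,c'\}$ and
$$N_\varepsilon=q^{b-c}(q^c-\varepsilon),\qquad N_0=q^{b-c'}(q^{c'}+1),\qquad g_i=N_i/k_i.$$
Since $c'=c\pm1$, we have
\begin{equation}\label{e:diff}
|N_\varepsilon-N_0|=q+\varepsilon.
\end{equation}
Let $H_0=q^{n-c'}$ and $H_\varepsilon=q^{n-c}$, except that $H_\varepsilon=1$ for $L=O_{16}^+(q)$. By Lemmas~\ref{l:torus}, \ref{l:large}(ii) and \ref{l:spec}(iv), for every $i\in I$,
\begin{equation}\label{e:mu}
T_i \text{ divides } f^2\mu_iN_i \text{ for some positive integer } \mu_i\leq H_i.
\end{equation}
The next lemma is a statement about $q$ alone.

\begin{lemma}\label{l:ineq}
Let $\{i,j\}=\{\varepsilon,0\}$ and $E=2q^2+q+\min\{g_\varepsilon,g_0\}$. Then
$$k_i-1>H_j(g_i+E).$$
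\end{lemma}

\begin{proof}
Put $\lambda=(q-\varepsilon)(c,q-\varepsilon)$. Either $\lambda\leq q+1$, or $2c$ divides $q-\varepsilon$, in which case $q\geq13$ and $\lambda\leq(q+1)^2/2$. In both cases $\lambda<0.58q^2$. So by Lemma~\ref{l:ki},
$$g_\varepsilon<\tfrac35q^{2+b-c}\leq\tfrac35q^3,\qquad k_\varepsilon-1>\tfrac53q^{c-2}.$$
As $2q^2+q\leq\frac79q^3$, we always have $E<2q^3$. If $c=7$, then either $b=c$ or $g_0=2$. Hence $\min\{g_\varepsilon,g_0\}<\frac35q^2$, and $E<q^3$.

Let $i=\varepsilon$. If $c=7$, then $H_0\leq q^2$, so $H_0(g_\varepsilon+E)<\frac85q^5<k_\varepsilon-1$. If $c\geq11$, then $H_0\leq q^4$, so $H_0(g_\varepsilon+E)<3q^7<k_\varepsilon-1$.

For $i=0$, see Table~\ref{tab:ineq}. In each of its rows, the second entry exceeds the last one for all $q\geq3$.
\end{proof}

\begin{table}[ht]
\caption{Estimates for Lemma \ref{l:ineq}}\label{tab:ineq}
\renewcommand{\arraystretch}{1.25}
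$\begin{array}{|c|c|c|c|c|}
\hline
c'&k_0-1\geq&g_0\leq&H_\varepsilon\leq&H_\varepsilon(g_0+E)<\\
\hline
6&q^4-q^2&q^3+q&1&2q^3+q\\
8&(q^8-1)/2&2&q^3&q^6+2q^3\\
10&(q^8-q^6)/5&5(q^3+q)&q&8q^4\\
12&q^8-q^4&q^4+1&q^3&2q^7\\
14&q^{12}-q^{10}&q^2+1&q^5&q^9\\
\hline
\end{array}$
\end{table}

\begin{lemma}\label{l:gap}
The rational number $X_i=N_iY_i/T_i$ is the same for all $i\in I$.
\end{lemma}

\begin{proof}
Let $\varepsilon\in I$, and write $\{\varepsilon,0\}=\{i,j\}$ so that $T_i\leq T_j$. Since $Y_i$ and $Y_j$ are powers of $u$ greater than $2$, it follows that $Y_i$ divides $Y_j$. With $\rho_l=N_l/T_l$, we have two expressions for $X_l$:
$$X_l=\rho_lY_l=N_l+\sigma_l\rho_l\qquad(l=i,j).$$

The first expression gives a lower bound. The integer $w=T_i/k_i$ is divisible by $f$, and $w\rho_i=g_i$. Also $f^2\mu_j\rho_j$ is an integer by \eqref{e:mu}. Therefore
$$\frac{wf\mu_j\,(X_i-X_j)}{Y_i}=f\mu_j\cdot w\rho_i-\frac{w}{f}\cdot\frac{Y_j}{Y_i}\cdot f^2\mu_j\rho_j$$
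is an integer. If $X_i\neq X_j$, then
$$f\,|X_i-X_j|\geq\frac{Y_i}{w\mu_j}\geq\frac{k_i-1}{H_j}.$$

The second expression gives an upper bound. Since $T_l\geq fk_l$, we have $f\rho_i\leq g_i$ and $f\rho_j\leq g_j$. Moreover,
$$f\rho_j\leq\frac{fN_j}{T_i}\leq\frac{N_i+q+1}{k_i}\leq g_i+1.$$
By \eqref{e:diff} and Lemma~\ref{l:classical},
$$f\,|X_i-X_j|\leq(2q-1)(q+1)+g_i+\min\{g_i,g_j\}+1=g_i+E.$$
By Lemma~\ref{l:ineq}, the two bounds are incompatible. So $X_\varepsilon=X_0$.
\end{proof}

\section{Proof of Theorem \ref{t:main}: the resulting equations}\label{s:end}

Put $M_i=N_i/2$ and $Z_i=(M_i)_v$. The number $M_0$ is odd, and by \eqref{e:gcd} it is coprime to $M_+$ and $M_-$. Since $T_i$ is coprime to $v$, we can split Lemma~\ref{l:gap} into its $v$-part and the rest: both
$$Y=Z_iY_i\qquad\text{and}\qquad\gamma=\frac{T_i}{M_i/Z_i}$$
are independent of $i\in I$. For $\varepsilon\in I$, the denominators $M_0/Z_0$ and $M_\varepsilon/Z_\varepsilon$ are coprime. So $\gamma$ is an integer, namely $(T_0,T_\varepsilon)$. In particular, $f$ divides $\gamma$, and $v$ does not. We obtain
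\begin{equation}\label{e:main}
\gamma M_i=Y-\sigma_iZ_i\qquad(i\in I),
\end{equation}
and then, by \eqref{e:diff},
\begin{equation}\label{e:sub}
\gamma(q+\varepsilon)=2\,|\sigma_\varepsilon Z_\varepsilon-\sigma_0Z_0|\qquad(\varepsilon\in I).
\end{equation}
Note that $Y$ is a power of $v$, and $Y>64$ because $T_0\geq k_0\geq73$.

\begin{lemma}\label{l:three}
The case $|I|=3$ is impossible.
\end{lemma}

\begin{proof}
Since $(M_+,M_-)=q^{b-c}$ and $v\neq p$, at most one of $Z_+,Z_-,Z_0$ exceeds $1$. If $Z_+=Z_-=1$, then \eqref{e:main} gives
$$\frac{q^c-1}{q^c+1}=\frac{Y-1}{Y+1},$$
so $q^c=Y$, contrary to $v\neq p$. Hence there is a sign $\varepsilon$ such that $v$ divides $M_{-\varepsilon}$ and $Z_\varepsilon=Z_0=1$. Now \eqref{e:sub} yields $\sigma_\varepsilon=-\sigma_0$ and $\gamma(q+\varepsilon)=4$.

If $v$ is odd, then $\gamma M_0=Y-\sigma_0$ is even, so $\gamma=2$, $q=3$ and $\varepsilon=-$. Then $v$ divides $M_+=3^{b-c}k_+$. This is impossible because $v\neq3$ and $k_+$ divides $T_+$.

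If $v=2$, then $\gamma=1$ and $(q,\varepsilon)$ is $(3,+)$ or $(5,-)$. By \eqref{e:main}, the number $2Y=M_0+M_\varepsilon$ equals $3^b-(-1)^b$ or $5^b+3$, respectively. For $b\in\{7,8,11,12,14\}$, none of these numbers is divisible by $64$, a contradiction.
\end{proof}

\begin{lemma}\label{l:two}
The case $|I|=2$ is impossible.
\end{lemma}

\begin{proof}
Here $L=O_{2c}^\delta(q)$ with $c\in\{7,11\}$, $I=\{\delta,0\}$, and $M_0=q(q^{c-1}+1)/2$. So $qf$ divides $T_0=\gamma M_0/Z_0$. On the other hand, $T_0$ divides $f^2x_0$, and $p$ does not divide $x_0$ by Lemma~\ref{l:spec}(iv). Hence $q$ divides $f$, and $f=q$ by Lemma~\ref{l:classical}.

It follows that $S=L_m^\tau(u)$ with $u=q+\tau$ even. Thus $v=2$, $Z_0=1$ and $Z_\delta\leq(q-\delta)/2$. Now \eqref{e:sub} gives
$$q(q+\delta)\leq\gamma(q+\delta)\leq q-\delta+2,$$
which forces $\delta=-$ and $\gamma=q=3$. Then
$$Y-\sigma_0=3M_0=9(3^{c-1}+1)/2\equiv5\pmod8,$$
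although $8$ divides $Y$.
\end{proof}

By Lemmas~\ref{l:three} and \ref{l:two}, no group $G$ satisfies the hypothesis of Lemma~\ref{l:red} when $7\leq n\leq18$. In view of Lemma~\ref{l:t}(i), this proves Theorem~\ref{t:main}.

\end{document}
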